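\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{ssection}[theorem]{}

\newcommand\E{\mathcal E}
\newcommand\Sh{\mathcal S}
\newcommand\A{\mathcal A}
\newcommand\B{\mathcal B}
\newcommand\C{\mathcal C}
\newcommand\W{\mathcal W}
\newcommand\I{\mathbb I}
\newcommand\ac[1]{\langle #1\rangle}
\DeclareMathOperator\supp{supp}
\DeclareMathOperator\Tor{Tor}

\begin{document}

\title[Extension dimension of products]{The extension dimension of the product\\ of two metrizable spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a metrizable space $Z$ let $\E(Z)$ be the class of all CW complexes which are absolute extensors for $Z$. We prove that if $K\in\E(X)$ and $L\in\E(Y)$ then $K\wedge L\in\E(X\times Y)$. The spaces need not be compact, separable or finite-dimensional, and the complexes are arbitrary. In particular $\dim_R(X\times Y)\leq\dim_RX+\dim_RY$ for all metrizable spaces and every ring $R$ with unit.
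\end{abstract}

\maketitle

\section{Introduction}

If $X$ and $Y$ are nonempty metrizable spaces then, by the product theorem of Kat\v etov and Morita, $\dim(X\times Y)\leq\dim X+\dim Y$. This can be read as a statement about spheres. Say that a CW complex $K$ is an {\it absolute extensor} for $X$, and write $K\in\E(X)$, if every continuous map from a closed subset of $X$ to $K$ extends over $X$. Then $\dim X\leq m$ means that $S^m\in\E(X)$, and the product theorem passes from $S^m$ and $S^n$ to their smash product $S^{m+n}$.

Extension theory (\cite{dr}, \cite{dd1}) replaces spheres by arbitrary complexes. It includes cohomological dimension, which is the case of Eilenberg--MacLane complexes. The addition theorem was carried over to this setting by Dydak \cite{dy}, with the join in the role of $m+n+1$. For products, Dranishnikov and Dydak \cite{dd2} proved that $K\wedge L\in\E(X\times Y)$ when $K\in\E(X)$ and $L\in\E(Y)$ are connected, both spaces have finite covering dimension, and $Y$ is compact. To our knowledge the general product problem has remained open, even for two compacta and even for two finite-dimensional spaces. We settle it:

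\begin{theorem}\label{main}
Let $X,Y$ be metrizable spaces and $K,L$ pointed CW complexes. If $K\in\E(X)$ and $L\in\E(Y)$ then $K\wedge L\in\E(X\times Y)$.
\end{theorem}

For an abelian group $G$ the inequality $\dim_GX\leq m$ means that $K(G,m)\in\E(X)$. In these terms we obtain:

\begin{theorem}\label{coh}
Let $X,Y$ be nonempty metrizable spaces.

a) If $\dim_GX\leq m$ and $\dim_HY\leq n$, with $m,n\geq1$, then
$$\dim_{G\otimes H}(X\times Y)\leq m+n\quad\text{and}\quad\dim_{\Tor(G,H)}(X\times Y)\leq m+n+1.$$

b) For every ring $R\neq0$ with unit, $\dim_R(X\times Y)\leq\dim_RX+\dim_RY$.
\end{theorem}

For compacta these inequalities are part of Bockstein's theory, and the case of one compact factor is accessible through K\"unneth formulas (see \cite{ku}, \cite{dd2}). Bockstein's formulas themselves fail for noncompact spaces \cite{drs}, and we shall not use them.

The proof of Theorem \ref{main} has two steps. The first one, which also yields Theorem \ref{coh}, is the following.

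\begin{theorem}\label{loop}
Under the assumptions of Theorem \ref{main}, $\Omega\Sigma(K\wedge L)\in\E(X\times Y)$.
\end{theorem}

The second step removes $\Omega\Sigma$. It combines Chach\'olski's estimate for the fibre of the map $M\to\Omega\Sigma M$ with a second application of Theorem \ref{loop}, to another pair of complexes.

Theorem \ref{loop} rests on a nonabelian version of the classical use of tensor products of soft sheaves on locally compact spaces (see \cite{br}). To two sheaves of pointed sets we attach a sheaf of free groups on the product, their {\it sheaf of words}. Its main property is:

\begin{theorem}\label{wordsintro}
The sheaf of words of two soft sheaves on compact metrizable spaces is soft.
\end{theorem}

Compactness is no restriction here. The condition $K\in\E(X)$ need not pass to any compactification of $X$, but the softness of the sheaf of $K$-valued maps passes to all its direct images.

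\section{General notions and notations}

\begin{ssection}{\bf Absolute extensors:}\label{AE}
The letters $X,Y,Z$ denote metrizable spaces, and $\I=[0,1]$. A {\it complex} is a pointed CW complex, and a space of the homotopy type of a complex is tacitly replaced by one. Products, smash products and loop spaces of complexes are formed among compactly generated spaces. Metrizable spaces are compactly generated, so a map from $Z$ to a finite product of complexes is continuous as soon as its coordinates are.

Complexes are absolute neighbourhood extensors for metrizable spaces \cite{ca}, so Borsuk's homotopy extension theorem applies:

\smallskip
{\it {\rm(H)} If $A\subset Z$ is closed and $f:A\to K$ is homotopic to the restriction of a map $Z\to K$, then $f$ extends over $Z$.}
\smallskip

\noindent Hence $\E(Z)$ contains all contractible complexes and is closed under homotopy retracts. Clearly $\E(Z)\subset\E(A)$ for every closed $A\subset Z$.
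\end{ssection}

\begin{ssection}{\bf Soft sheaves:}\label{sheaves}
A sheaf $\Sh$ on $Z$ is a sheaf of sets, viewed as an \'etale space. We write $\Sh_z$ for its stalk at $z$, and $\Sh(B)$ for the set of its continuous sections over an arbitrary subset $B$. It is {\it soft} if every section over a closed set extends over $Z$. Softness is inherited by closed subspaces. We use the following facts (\cite{go}, Chapter II):

\smallskip
{\it
{\bf a)} Two sections over $B$ agree on a relatively open set. Sections over the members of a locally finite family of closed sets can be glued if they agree on the overlaps.

{\bf b)} A section over any subset of $Z$ extends to a neighbourhood of this subset.

{\bf c)} If every point has a neighbourhood on which $\Sh$ is soft then $\Sh$ is soft.}
\end{ssection}

\begin{ssection}{\bf Free simplicial groups:}\label{free}
For a pointed set $E$ let $F(E)$ be the free group on $E\setminus\{*\}$, with $*$ as unit, and let $F^{ab}(E)$ be its abelianization. The letter $\Phi$ stands for either of these two functors, and both are written multiplicatively.

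If $E$ is a pointed simplicial set then $\Phi(E)$ is a simplicial group, hence a Kan complex. Its realization is a group containing $|E|$, whose operations are continuous in the compactly generated sense. Moreover (see \cite{gj}):

\smallskip
{\it
{\bf a)} {\sc(Milnor)} $|F(E)|\simeq\Omega\Sigma|E|$.

{\bf b)} For every $k$, $K(\tilde H_k(|E|),k)$ is a homotopy retract of $|F^{ab}(E)|$.}
\smallskip

For an $n$-simplex $g$ of a simplicial set $G$ and $t\in\Delta^n$, we denote by $[g,t]$ the corresponding point of $|G|$.
\end{ssection}

\begin{ssection}{\bf Acyclic classes:}\label{acyclic}
A class of complexes is {\it acyclic} if it contains the point and is closed under homotopy equivalences, arbitrary wedges, homotopy pushouts and extensions by fibrations. The last condition means that the total space of a fibration over a connected base is in the class whenever the base and the fibre are. Wedges and pushouts generate all pointed homotopy colimits, so this is the usual notion. We denote by $\ac A$ the smallest acyclic class containing $A$.

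Induction on the skeleta of $K$ shows that $K\wedge A\in\ac A$ for every complex $K$, and that $K\wedge A\in\ac{\Sigma A}$ if $K$ is connected. We also need two deeper results.
\end{ssection}

\begin{theorem}\label{cell}
a) {\sc(Bousfield, Dror Farjoun, Chach\'olski; \cite{bo}, \cite{fa}, \cite{ch1})} If $A$ is connected and $N\in\ac{\Sigma A}$ then $\Omega N\in\ac A$.

b) {\sc(Chach\'olski; \cite{ch2}, \cite{csw})} If $M$ is simply connected then the homotopy fibre of $M\to\Omega\Sigma M$ belongs to $\ac{\Sigma(\Omega M\wedge\Omega M)}$.
\end{theorem}

Note that $\Sigma(\Omega M\wedge\Omega M)$ is the join $\Omega M*\Omega M$. Thus b) is the homotopy excision theorem of \cite{csw} for the pushout $*\leftarrow M\to*$.

\section{The acyclic structure of $\E(Z)$}

The closure properties below are familiar in extension theory (compare \cite{dy}, \cite{cdmv}). We include their proofs since we need them for arbitrary complexes.

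\begin{proposition}\label{closure}
For every $Z$ the class $\E(Z)$ is acyclic. Moreover, if $N$ is connected and $\Omega N\in\E(Z)$ then $N\in\E(Z)$.
\end{proposition}

\begin{proof}
Throughout, $A$ is a closed subset of $Z$.

-- {\it Pushouts.} Using mapping cylinders, it suffices to consider a complex $M=M_1\cup M_2$ where the subcomplexes $M_1$, $M_2$ and $M_1\cap M_2$ are in $\E(Z)$. Given $f:A\to M$ put $A_i=f^{-1}(M_i)$ and, with the convention $d(z,\emptyset)=\infty$,
$$Z_1=\{z:\ d(z,A_1)\leq d(z,A_2)\},\qquad Z_2=\{z:\ d(z,A_2)\leq d(z,A_1)\}.$$
These closed sets cover $Z$, and $Z_i\cap A=A_i$. Extend $f$ first over $Z_1\cap Z_2$ with values in $M_1\cap M_2$, then over each $Z_i$ with values in $M_i$.

-- {\it Wedges.} Let $M_\alpha\in\E(Z)$. Let $S$ be a wedge of intervals $[0,1]_\alpha$ joined at $0$, and replace $\bigvee M_\alpha$ by the complex $M$ obtained by attaching $M_\alpha$ at the tip $1_\alpha$. Let $r:M\to S$ collapse each $M_\alpha$. Given $f:A\to M$, extend $rf$ to a map $g$ from $Z$ to the contractible complex $S$. The sets $Z_\alpha=g^{-1}([\frac12,1]_\alpha)$ form a discrete closed family, and together with $Z_*=g^{-1}(\bigcup_\alpha[0,\frac12]_\alpha)$ they cover $Z$. On $Z_*$ use $g$. On $Z_\alpha$ extend, with values in $M_\alpha\cup[\frac12,1]_\alpha$, the map equal to $f$ on $A\cap Z_\alpha$ and to $g$ on $Z_*\cap Z_\alpha$.

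-- {\it Fibrations.} Let $\pi:P\to N$ be a fibration with connected base and with fibre $T\in\E(Z)$. We may assume that it is the realization of a minimal Kan fibration, hence locally trivial \cite{gz}. Let $g:Z\to N$ be given together with a lifting of $g|_A$. Well-order a locally finite closed cover of $Z$ whose members are mapped by $g$ into trivializing open sets. Over a subset of one member a lifting is just a map to $T$, so we can extend the lifting over the members one after another. Local finiteness ensures that at each stage it is continuous and has closed domain. Thus the lifting extends over $Z$.

If $N\in\E(Z)$ and $f:A\to P$, we extend $\pi f$ and then lift, so $P\in\E(Z)$. If $P\in\E(Z)$ and $g:A\to N$, we lift $g$ over $A$, extend and project, so $N\in\E(Z)$. For the path fibration of $N$ this gives the last assertion.
\end{proof}

\section{Inverse images of soft sheaves}

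In this section we show that certain maps to the Hilbert cube preserve softness under inverse images.

\begin{lemma}\label{sub}
Let $\Sh$ be a sheaf on $Z$.

a) If $\Sh$ is soft then it is soft on every subspace $X$ of $Z$.

b) If $C\subset Z$ is closed and $\Sh$ is soft on $C$ and on $Z\setminus C$, then $\Sh$ is soft.
\end{lemma}

\begin{proof}
a) For open subspaces this follows from \ref{sheaves}.c). In general let $A$ be closed in $X$ and $s\in\Sh(A)$. Extend $s$ to an open set $O\supset A$ of $Z$. Then $Z'=Z\setminus(\overline A\setminus O)$ is open and contains $X$, and $\overline A\cap Z'$ is a closed subset of $Z'$ contained in $O$. So $s$ extends over $Z'$.

b) Let $A$ be closed and $s\in\Sh(A)$. Extend $s$ over $A\cup C$, and then over a closed neighbourhood $N$ of $A\cup C$. Extend $s|_{N\setminus C}$ over $Z\setminus C$, and glue the result with the restriction of $s$ to the interior of $N$.
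\end{proof}

The next lemma is a sheaf version of the limit theorem of Rubin and Schapiro \cite{rs}.

\begin{lemma}\label{limit}
Let $Z$ be the limit of an inverse sequence $(Z_n)_{n\geq0}$ of metrizable spaces, with surjective projections $\pi_n:Z\to Z_n$. Let $\Sh$ be a sheaf on $Z_0$. If its inverse image on each $Z_n$ is soft then so is its inverse image on $Z$.
\end{lemma}

\begin{proof}
Denote the bonding maps by $\pi_{nk}:Z_n\to Z_k$. Let $s$ be a section over a closed set $A\subset Z$, and extend it to an open set $W\supset A$. Let $W_n$ be the union of all open sets $O\subset Z_n$ such that $\pi_n^{-1}(O)\subset W$ and $s$ is, on $\pi_n^{-1}(O)$, the inverse image of a section over $O$. Since $\pi_n$ is onto, these sections glue to a section $s_n$ over $W_n$. The sets $\pi_n^{-1}(W_n)$ increase and cover $W$, and $s_n$ extends the inverse image of $s_{n-1}$.

Put $A_n=\overline{\pi_n(A)}$ and $O_n=W_n\cup(Z_n\setminus A_n)$. Since $A$ is closed, the increasing open sets $\pi_n^{-1}(O_n)$ cover $Z$. Fix a metric $d_k$ on each $Z_k$ and put
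$$D_n=\bigcup_{k\leq n}\{u\in Z_n:\ d_k(\pi_{nk}(u),Z_k\setminus O_k)\geq2^{-n}\}.$$
Then $D_n$ is closed, $\pi_{n,n-1}^{-1}(D_{n-1})\subset D_n\subset O_n$, and the interiors of the sets $\pi_n^{-1}(D_n)$ cover $Z$. Note that $D_n\cap A_n\subset W_n$.

We choose inductively a section $t_n$ over $D_n$ which equals $s_n$ on $D_n\cap A_n$ and, if $n>0$, extends the inverse image of $t_{n-1}$. The two requirements are compatible, because $\pi_{n,n-1}(A_n)\subset A_{n-1}$ and $t_{n-1}=s_{n-1}$ on $D_{n-1}\cap A_{n-1}$. So $t_n$ exists by softness. The inverse images of the $t_n$ glue to a section over $Z$ which agrees with $s$ on $A$.
\end{proof}

Let $J$ be a metric hedgehog with infinitely many spines of length $1$, and let $\rho:J\to\I$ be the distance to its centre. By Kowalsky's theorem (see \cite{en}) every metrizable space embeds in $J^\omega$, provided $J$ has enough spines.

\begin{proposition}\label{hedge}
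Let $Z\subset J^\omega$ and let $p:Z\to\I^\omega$ be the restriction of $\rho^\omega$. If $\Sh$ is a soft sheaf on $\I^\omega$ then $p^{-1}\Sh$ is soft.
\end{proposition}

\begin{proof}
Let $T$ be metrizable. The map $\rho\times{\rm id}:J\times T\to\I\times T$ is an embedding on the closed set $\{\text{centre}\}\times T$ and a local homeomorphism outside it. By Lemma \ref{sub} and \ref{sheaves}.c), inverse images under this map preserve softness. By induction the inverse image of $\Sh$ on $Z_n=J^n\times\I^{\omega\setminus n}$ is soft. The limit of the $Z_n$ is $J^\omega$, so Lemma \ref{limit} and Lemma \ref{sub}.a) finish the proof.
\end{proof}

\section{From soft sheaves to absolute extensors}

\begin{definition}
Let $G$ be a simplicial set. A {\it soft model} of $G$ over $Z$ consists of soft sheaves $\Sh_n$ on $Z$ $(n\geq0)$, face morphisms $d_i:\Sh_n\to\Sh_{n-1}$ satisfying the simplicial identities, and maps
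$$\iota:G_n\to\Sh_n(Z),\qquad e:\Sh_n\times\Delta^n\to|G|$$
such that:
\begin{enumerate}
\item[(i)] $d_i\iota=\iota d_i$ and $e(d_i\xi,t)=e(\xi,\delta_it)$, where $\delta_i$ is the inclusion of the $i$-th face;
\item[(ii)] for every $B\subset Z$ and $s\in\Sh_n(B)$, the map $(z,t)\mapsto e(s(z),t)$ is continuous on $B\times\Delta^n$;
\item[(iii)] $e(\iota(g)(z),t)=[g,t]$ for all $g\in G_n$, $z\in Z$ and $t\in\Delta^n$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{model}
If a Kan complex $G$ has a soft model over $Z$ then $|G|\in\E(Z)$.
\end{theorem}

\begin{proof}
Let $A\subset Z$ be closed and $f:A\to|G|$. Choose a homotopy equivalence $u:|G|\to|W|$ onto a simplicial complex. The sets $(Z\setminus A)\cup(uf)^{-1}(O)$, where $O$ runs over the open stars of the vertices of $W$, form an open cover of $Z$. By Stone's theorem it has a locally finite open refinement $\mathcal V=\bigsqcup_{i\in\omega}\mathcal V_i$ with each $\mathcal V_i$ discrete. Fix a partition of unity $(\varphi_V)_{V\in\mathcal V}$ with $\supp\varphi_V\subset V$.

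Let $N$ be the nerve of the trace of $\mathcal V$ on $A$, and let $\kappa:A\to|N|$ be the canonical map defined by the $\varphi_V$. By the choice of $\mathcal V$ the map $f$ factors through $\kappa$ up to homotopy. The vertices of a simplex of $N$ belong to distinct families $\mathcal V_i$, and we order them by $i$. Since $G$ is a Kan complex there is a simplicial map $h:N\to G$ with $f\simeq|h|\kappa$.

Put $\varphi_i=\sum_{V\in\mathcal V_i}\varphi_V$. For a finite nonempty set $\sigma\subset\omega$ put
$$Z_\sigma=\bigcap_{i\in\sigma}\supp\varphi_i .$$
These sets form a locally finite closed family. For $\emptyset\neq\tau\subset\sigma$ let $d^\sigma_\tau:\Sh_{|\sigma|-1}\to\Sh_{|\tau|-1}$ be the corresponding iterated face morphism. By a {\it cocycle} over a closed set $B$ we mean a family of sections $s_\sigma\in\Sh_{|\sigma|-1}(B\cap Z_\sigma)$ such that $s_\tau=d^\sigma_\tau s_\sigma$ on $B\cap Z_\sigma$ whenever $\tau\subset\sigma$.

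A cocycle $s$ over $B$ defines a map $f_s:B\to|G|$ by
$$f_s(z)=e\bigl(s_\sigma(z),(\varphi_i(z))_{i\in\sigma}\bigr)\quad\text{if } z\in Z_\sigma\text{ and }\sum_{i\in\sigma}\varphi_i(z)=1.$$
By (i) this value does not depend on $\sigma$. By (ii) the map $f_s$ is continuous on each member of a locally finite closed cover of $B$, hence continuous.

A point $z\in A\cap Z_\sigma$ lies in exactly one member of $\mathcal V_i$ for each $i\in\sigma$. These members span a simplex $\nu_\sigma(z)$ of $N$, which is locally constant in $z$. The sections $s_\sigma(z)=\iota\bigl(h\nu_\sigma(z)\bigr)(z)$ form a cocycle over $A$, and $f_s=|h|\kappa$ by (iii). In view of (H) it remains to prove:

\begin{claim}
Every cocycle over $A$ extends to a cocycle over $Z$.
\end{claim}

The open sets $O_n=Z\setminus\bigcup_{i>n}\supp\varphi_i$ increase and cover $Z$. Put $D_{-1}=\emptyset$ and $D_n=\{z:\ d(z,Z\setminus O_n)\geq2^{-n}\}$. These closed sets increase and their interiors cover $Z$, so it suffices to extend a cocycle from $A\cup D_{n-1}$ to $A\cup D_n$.

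If $Z_\tau$ meets $D_n$ then $\tau\subset\{0,\dots,n\}$. We treat these finitely many sets $\tau$ in order of decreasing cardinality. When we reach $\tau$, the section $s_\tau$ is given on $Z_\tau\cap(A\cup D_{n-1})$, and it must equal $d^\sigma_\tau s_\sigma$ on $Z_\sigma\cap D_n$ for each $\sigma\supsetneq\tau$. The second prescription agrees with the first by the cocycle condition over $A\cup D_{n-1}$. Those coming from $\sigma$ and $\sigma'$ agree with each other, since $Z_\sigma\cap Z_{\sigma'}=Z_{\sigma\cup\sigma'}$ and both are induced there by $s_{\sigma\cup\sigma'}$. So they define a section over a closed set, which extends over $Z_\tau\cap(A\cup D_n)$ by softness. This proves the claim and the theorem.
\end{proof}

\begin{ssection}{\bf Sheaves of singular simplices:}\label{sing}
Let $p:X\to S$ be a continuous map to a metrizable space, and let $K=|K_\bullet|$ for a pointed simplicial set $K_\bullet$. We denote by $\C_n(p,K)$ the sheaf on $S$ whose sections over an open set $U$ are the continuous maps
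$$a:p^{-1}(U)\times\Delta^n\to K.$$
It is pointed by the constant map $*$, and restriction to faces gives face morphisms. A germ at $p(x)$ has a well-defined value at $(x,t)$. Each simplex $k\in K_n$ defines a global section $\hat k:(x,t)\mapsto[k,t]$.
\end{ssection}

\begin{lemma}\label{singsoft}
If $K\in\E(X)$ then $\C_n(p,K)$ is soft.
\end{lemma}

\begin{proof}
A section over a closed set $P$ is represented by a map $a$ on $p^{-1}(U)\times\Delta^n$, for some open $U\supset P$. Choose a closed neighbourhood $P'\subset U$ of $P$ and a vertex $v$ of $\Delta^n$. On $p^{-1}(P')\times\Delta^n$ the map $a$ is homotopic to $(x,t)\mapsto a(x,v)$, which extends over $X\times\Delta^n$ because $K\in\E(X)$. Now apply (H).
\end{proof}

\section{When one of the complexes is disconnected}

\begin{proposition}\label{zero}
If $\E(X)$ contains a disconnected complex then $\E(Y)\subset\E(X\times Y)$.
\end{proposition}

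\begin{proof}
The sphere $S^0$ is a retract of any disconnected complex, so disjoint closed subsets of $X$ are separated by clopen sets. Hence $X$ embeds in $D^\omega$ for some discrete space $D$ (see \cite{en}).

Let $L\in\E(Y)$. We may assume that $L=|L_\bullet|$ where $L_\bullet$ is a Kan complex. The sheaf $\C_n({\rm id}_Y,L)$ is soft, and so is its inverse image on each $D^k\times Y$. By Lemma \ref{limit} and Lemma \ref{sub}.a), its inverse image $\Sh_n$ on $X\times Y$ is soft. Let $\iota(l)$ be the inverse image of $\hat l$. If $\xi$ is the germ of a map $b$ in the stalk at $(x,y)$, put $e(\xi,t)=b(y,t)$. This is a soft model of $L_\bullet$ over $X\times Y$, and Theorem \ref{model} applies.
\end{proof}

\section{Sheaves of words}

In this section $S$ and $T$ are compact metrizable spaces, and $\A$ and $\B$ are soft sheaves of pointed sets on $S$ and $T$ respectively.

\begin{definition}
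The {\it sheaf of words} $\W=\Phi(\A\wedge\B)$ is the sheaf of groups on $S\times T$ associated with the presheaf on open rectangles
$$U\times V\longmapsto\Phi\bigl(\A(U)\wedge\B(V)\bigr).$$
Its stalk at $(x,y)$ is $\Phi(\A_x\wedge\B_y)$. A {\it word} is an element $w$ of $\Phi(\A(S)\wedge\B(T))$, and $w(z)$ denotes its germ at $z$.
\end{definition}

By softness every germ of $\A$ or $\B$ comes from a global section. So every germ of $\W$ is the germ of a word. The next lemma cuts a word off outside a rectangle while keeping it trivial on a given compact set.

\begin{lemma}\label{cut}
Let $P\subset U\subset S$ and $Q\subset V\subset T$, with $P,Q$ closed and $U,V$ open. Let $w$ be a word and let $C_0\subset S\times T$ be a compact set on which $w=1$. Then there is a word $w'$ such that:

a) $w'=w$ on $P\times Q$;

b) $w'=1$ outside $U\times V$;

c) $w'=1$ on $C_0$.
\end{lemma}

\begin{proof}
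Let $[k]=\{0,\dots,k\}$, pointed by $0$. There are global sections $a_0=*,a_1,\dots,a_k$ of $\A$ and $b_0=*,b_1,\dots,b_l$ of $\B$, and an element $\tilde w\in\Phi([k]\wedge[l])$, such that $w$ is obtained from $\tilde w$ by the substitution $i\wedge j\mapsto a_i\wedge b_j$.

Write $i\sim_xi'$ if the germs $a_i(x)$ and $a_{i'}(x)$ are equal, and define $j\sim_yj'$ in the same way. Since smash products and $\Phi$ preserve injections,
$$w(x,y)=1\iff\tilde w\text{ has trivial image in }\Phi\bigl(([k]/{\sim_x})\wedge([l]/{\sim_y})\bigr).\leqno(*)$$

An equality of germs persists on a neighbourhood. So by compactness there are finitely many points $(x_r,y_r)\in C_0$ and closed rectangles $P_r\times Q_r$ covering $C_0$, such that $a_i=a_{i'}$ on $P_r$ whenever $i\sim_{x_r}i'$, and $b_j=b_{j'}$ on $Q_r$ whenever $j\sim_{y_r}j'$.

\begin{claim}
There are global sections $a'_0=*,a'_1,\dots,a'_k$ of $\A$ such that $a'_i=a_i$ on $P$, $a'_i=*$ on $S\setminus U$, and $a'_i=a'_{i'}$ on $P_r$ whenever $i\sim_{x_r}i'$.
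\end{claim}

For $x\in S$ let $\approx_x$ be the equivalence relation on $[k]$ generated by the relations $\sim_{x_r}$ with $x\in P_r$, and put $D_{ii'}=\{x:\ i\approx_xi'\}$. For $i\neq i'$ this is a finite union of finite intersections of sets $P_r$, so it is closed. Moreover $a_i=a_{i'}$ on $D_{ii'}$, and $D_{ii'}\cap D_{ii''}\subset D_{i'i''}$.

Starting from $a'_0=*$, we define $a'_i$ inductively by prescribing
$$a'_i=a_i\text{ on }P,\qquad a'_i=*\text{ on }S\setminus U,\qquad a'_i=a'_{i'}\text{ on }D_{ii'}\quad(i'<i).$$
These prescriptions are compatible. The sets $P$ and $S\setminus U$ are disjoint. On $P\cap D_{ii'}$ we have $a'_{i'}=a_{i'}=a_i$, and on $S\setminus U$ we have $a'_{i'}=*$. On $D_{ii'}\cap D_{ii''}$ we have $a'_{i'}=a'_{i''}$ by the induction hypothesis. So they define a section over a closed set, and it extends over $S$ by softness. Since $P_r\subset D_{ii'}$ whenever $i\sim_{x_r}i'$, the claim follows.

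Choose sections $b'_j$ in the same way, and let $w'$ be obtained from $\tilde w$ by the substitution $i\wedge j\mapsto a'_i\wedge b'_j$. Then a) is clear. Outside $U\times V$ either all the $a'_i$ or all the $b'_j$ are trivial, which gives b). At a point of $P_r\times Q_r$ the substitution factors through $([k]/{\sim_{x_r}})\wedge([l]/{\sim_{y_r}})$. So c) follows from $(*)$ at the point $(x_r,y_r)$.
\end{proof}

We can now prove Theorem \ref{wordsintro} in a more precise form.

\begin{theorem}\label{words}
Every section of $\W$ over a closed set $C\subset S\times T$ is the restriction of a word. In particular $\W$ is soft.
\end{theorem}

\begin{proof}
Let $s\in\W(C)$. Near each point of $C$ it agrees with a word. So there are closed rectangles $R_1,\dots,R_m$ covering $C$, open rectangles $O_r\supset R_r$, and words $w_r$ with $s=w_r$ on $C\cap\overline{O_r}$.

Starting from $t_0=1$, we construct words $t_r$ with $t_r=s$ on $C\cap(R_1\cup\dots\cup R_r)$. Given $t_{r-1}$, the word $w=w_rt_{r-1}^{-1}$ is trivial on the compact set
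$$C_0=C\cap\overline{O_r}\cap(R_1\cup\dots\cup R_{r-1}).$$
Apply Lemma \ref{cut} to $w$, $C_0$ and $R_r\subset O_r$, and put $t_r=w't_{r-1}$. On $C\cap R_r$ we have $t_r=w_r=s$. A point of $C\cap(R_1\cup\dots\cup R_{r-1})$ lies either in $C_0$ or outside $O_r$, so there $w'=1$ and $t_r=t_{r-1}=s$. The word $t_m$ is the required one.
\end{proof}

\section{The product theorem for arbitrary complexes}

\begin{theorem}\label{phi}
Let $K_\bullet$ and $L_\bullet$ be pointed simplicial sets whose realizations $K$ and $L$ belong to $\E(X)$ and $\E(Y)$ respectively. Then $|\Phi(K_\bullet\wedge L_\bullet)|\in\E(X\times Y)$, both for $\Phi=F$ and for $\Phi=F^{ab}$.
\end{theorem}

\begin{proof}
Put $G=\Phi(K_\bullet\wedge L_\bullet)$. By Theorem \ref{model} it is enough to find a soft model of $G$ over $X\times Y$.

Embed $X$ and $Y$ in $J^\omega$ for one hedgehog $J$, and let $p:X\to\I^\omega$ and $q:Y\to\I^\omega$ be the restrictions of $\rho^\omega$. By Lemma \ref{singsoft} the sheaves $\A_n=\C_n(p,K)$ and $\B_n=\C_n(q,L)$ are soft. By Theorem \ref{words} their sheaf of words is soft on $\I^\omega\times\I^\omega$. After reindexing the coordinates, Proposition \ref{hedge} applies to $p\times q$. Hence
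$$\Sh_n=(p\times q)^{-1}\,\Phi(\A_n\wedge\B_n)$$
is a soft sheaf on $X\times Y$. Its face morphisms are induced by those of $\A_n$ and $\B_n$.

Let $\iota:G_n\to\Sh_n(X\times Y)$ be the homomorphism given by $k\wedge l\mapsto\hat k\wedge\hat l$. For $(x,y)\in X\times Y$ and $t\in\Delta^n$, let $e(\cdot,t)$ be the homomorphism from the stalk of $\Sh_n$ at $(x,y)$ to the group $|G|$ given on generators by
$$e(a\wedge b,t)=a(x,t)\wedge b(y,t)\in K\wedge L=|K_\bullet\wedge L_\bullet|\subset|G|.$$

Conditions (i) and (iii) are equalities between homomorphisms, and they hold on generators. As for (ii), a section of $\Sh_n$ is locally given by one word $\prod_r(a_r\wedge b_r)^{\pm1}$. Its evaluation is then
$$(x,y,t)\longmapsto\prod_r\bigl(a_r(x,t)\wedge b_r(y,t)\bigr)^{\pm1},$$
which is continuous by \ref{AE} and \ref{free}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{loop}]
Replace $K$ and $L$ by the realizations of their singular complexes, and apply Theorem \ref{phi} with $\Phi=F$ together with \ref{free}.a).
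\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $M=K\wedge L$. If $K$ is disconnected then $L\in\E(X\times Y)$ by Proposition \ref{zero}, so $M\in\ac L\subset\E(X\times Y)$ by Proposition \ref{closure}. The case of a disconnected $L$ is symmetric. We therefore assume that $K$ and $L$ are connected, so that $M$ is simply connected.

\begin{claim}
$\Sigma(\Omega M\wedge\Omega M)\in\E(X\times Y)$.
\end{claim}

Since $L$ is connected we have $M\in\ac{\Sigma K}$. By Theorem \ref{cell}.a) and Proposition \ref{closure},
$$\Omega M\in\ac K\subset\E(X).$$
Since $K$ is connected, the same argument gives $\Omega M\in\E(Y)$. We may thus apply Theorem \ref{loop} to the pair $(\Omega M,\Omega M)$, and we get $\Omega\Sigma(\Omega M\wedge\Omega M)\in\E(X\times Y)$. The claim follows from the last assertion of Proposition \ref{closure}.

Now consider the fibration sequence
$$T\longrightarrow M\longrightarrow\Omega\Sigma M .$$
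Its base is connected, and belongs to $\E(X\times Y)$ by Theorem \ref{loop} for the pair $(K,L)$. Its fibre belongs to $\ac{\Sigma(\Omega M\wedge\Omega M)}$ by Theorem \ref{cell}.b), hence to $\E(X\times Y)$ by the claim. As $\E(X\times Y)$ is acyclic, it contains $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{coh}]
a) Take $K=K(G,m)$ and $L=K(H,n)$. By Theorem \ref{phi} with $\Phi=F^{ab}$ and by \ref{free}.b), the complex $K(\tilde H_k(K\wedge L),k)$ belongs to $\E(X\times Y)$ for every $k$. By the K\"unneth formula $\tilde H_{m+n}(K\wedge L)=G\otimes H$, and $\Tor(G,H)$ is a direct summand of $\tilde H_{m+n+1}(K\wedge L)$. Both inequalities follow, since $\E(X\times Y)$ is closed under homotopy retracts.

b) We may assume that $m=\dim_RX$ and $n=\dim_RY$ are finite. If one of them is $0$ we apply Proposition \ref{zero}, since $K(R,0)$ is disconnected. Otherwise $\dim_{R\otimes R}(X\times Y)\leq m+n$ by a). Multiplication is a left inverse of $r\mapsto r\otimes1$, so the group $R$ is a direct summand of $R\otimes R$. Hence $\dim_R(X\times Y)\leq m+n$.
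\end{proof}

\begin{thebibliography}{99}

\bibitem{bo} A. K. Bousfield, {\it Localization and periodicity in unstable homotopy theory}, J. Amer. Math. Soc. {\bf 7} (1994), 831--873.

\bibitem{br} G. E. Bredon, {\it Sheaf Theory}, 2nd ed., Springer, 1997.

\bibitem{ca} R. Cauty, {\it Convexit\'e topologique et prolongement des fonctions continues}, Compositio Math. {\bf 27} (1973), 233--271.

\bibitem{cdmv} M. Cencelj, J. Dydak, A. Mitra and A. Vavpeti\v c, {\it Hurewicz--Serre theorem in extension theory}, Fund. Math. {\bf 198} (2008), 113--123.

\bibitem{ch1} W. Chach\'olski, {\it On the functors $CW_A$ and $P_A$}, Duke Math. J. {\bf 84} (1996), 599--631.

\bibitem{ch2} W. Chach\'olski, {\it Desuspending and delooping cellular inequalities}, Invent. Math. {\bf 129} (1997), 37--62.

\bibitem{csw} W. Chach\'olski, J. Scherer and K. Werndli, {\it Homotopy excision and cellularity}, Ann. Inst. Fourier {\bf 66} (2016), 2641--2665.

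\bibitem{dr} A. N. Dranishnikov, {\it Extension of mappings into CW-complexes}, Mat. Sb. {\bf 182} (1991), 1300--1310.

\bibitem{dd1} A. N. Dranishnikov and J. Dydak, {\it Extension dimension and extension types}, Proc. Steklov Inst. Math. {\bf 212} (1996), 55--88.

\bibitem{dd2} A. N. Dranishnikov and J. Dydak, {\it Extension theory of separable metrizable spaces with applications to dimension theory}, Trans. Amer. Math. Soc. {\bf 353} (2001), 133--156.

\bibitem{drs} A. N. Dranishnikov, D. Repov\v s and E. V. \v S\v cepin, {\it Dimension of products with continua}, Topology Proc. {\bf 18} (1993), 57--73.

\bibitem{fa} E. Dror Farjoun, {\it Cellular Spaces, Null Spaces and Homotopy Localization}, Lecture Notes in Math. 1622, Springer, 1996.

\bibitem{dy} J. Dydak, {\it Cohomological dimension and metrizable spaces. II}, Trans. Amer. Math. Soc. {\bf 348} (1996), 1647--1661.

\bibitem{en} R. Engelking, {\it General Topology}, Heldermann, 1989.

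\bibitem{gz} P. Gabriel and M. Zisman, {\it Calculus of Fractions and Homotopy Theory}, Springer, 1967.

\bibitem{go} R. Godement, {\it Topologie alg\'ebrique et th\'eorie des faisceaux}, Hermann, 1958.

\bibitem{gj} P. G. Goerss and J. F. Jardine, {\it Simplicial Homotopy Theory}, Birkh\"auser, 1999.

\bibitem{ku} V. I. Kuz'minov, {\it Homological dimension theory}, Russian Math. Surveys {\bf 23} (1968), no. 5, 1--45.

\bibitem{rs} L. R. Rubin and P. J. Schapiro, {\it Limit theorem for inverse sequences of metric spaces in extension theory}, Pacific J. Math. {\bf 187} (1999), 177--186.

\end{thebibliography}

\end{document}
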